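\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[letterpaper, margin=1.25in]{geometry}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=\textup{(\alph*)}, leftmargin=*}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\title[Triple products without microlocal analysis]{Analyticity and flatness from eigenfunction triple products, without microlocal analysis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greilhuber and Speciel recently proved that a closed Riemannian manifold is real-analytic exactly when its eigenfunction triple products decay exponentially, and flat exactly when it has an eigenbasis whose pairwise products have boundedly many terms. We give simpler proofs of both theorems, in which the wave group is replaced by iterated commutators of the Laplacian with a function. Analyticity is obtained by applying these differential operators to an explicit test function. Flatness follows from two dimension counts, Kronecker's approximation theorem and the Jacobi equation.
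\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a smooth closed connected Riemannian manifold of dimension $n\geq2$, with nonnegative Laplacian $\Delta$. By an \emph{eigenbasis} we mean an orthonormal basis $(\phi_j)_{j\geq0}$ of $L^2(M;\C)$ with $\Delta\phi_j=\mu_j^2\phi_j$ and $0=\mu_0<\mu_1\leq\mu_2\leq\cdots$. Its multiplication table consists of the \emph{triple product constants}
\[
  c_{jk\ell}=\langle\phi_j\phi_k,\phi_\ell\rangle .
\]
Together with the spectrum, these numbers determine $(M,g)$; see \cite{SS} and the references there. Greilhuber and Speciel \cite{GS} showed how to read two geometric properties off the table. The purpose of this paper is to prove their two characterizations by elementary means.

\subsection{Results}
The metric is called \emph{real-analytic} if its coefficients are real-analytic in some real-analytic atlas compatible with the smooth structure.

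\begin{maintheorem}[\cite{GS}]\label{thm:A}
Fix any eigenbasis. Then $g$ is real-analytic if and only if every index $j$ admits constants $a_j,C_j>0$ with
\[
  |c_{jk\ell}|\leq C_je^{-a_j|\mu_k-\mu_\ell|}\qquad\text{for all }k,\ell .
\]
\end{maintheorem}

\begin{maintheorem}[\cite{GS}]\label{thm:B}
The metric $g$ is flat if and only if, for some eigenbasis and some integer $N$, each product $\phi_j\phi_k$ is a linear combination of at most $N$ basis elements. In that case the smallest possible $N$ is the order of the holonomy group.
\end{maintheorem}

The only earlier proofs we know of are those in \cite{GS}, and they are microlocal. For Theorem~\ref{thm:A} they use Boutet de Monvel's theorem on Grauert tubes in one direction, and a quantitative Egorov theorem with a holomorphic approximation lemma in the other. For Theorem~\ref{thm:B} they use Egorov's theorem, the local Weyl law, a real-analytic torus action on part of $S^*M$, contact geometry, and semiclassical measures on three different phase spaces.

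We need none of these. For a function $f$, viewed as a multiplication operator, we work with
\begin{equation}\label{eq:D}
  D_0=f,\qquad D_{m+1}=[\Delta,D_m].
\end{equation}
The matrix of $D_m$ in an eigenbasis is explicit, and its symbol is a constant times the $m$th derivative of $f$ along geodesics. Since $D_m$ is a \emph{differential} operator, its symbol can be recovered exactly, with no high-frequency limit. For Theorem~\ref{thm:A} we recover it from the test function $(e^{imu}-1)^m$.

For Theorem~\ref{thm:B}, counting jets shows that each $\phi_j$ is a sum of at most $N$ exponentials along each geodesic, as was first proved in \cite{GS}. The main new step is a second count, which shows that the amplitudes in these sums are stationary when the geodesic is turned about its initial point. The resulting Jacobi field is then $t$ times a recurrent vector field, and this forces the curvature to vanish.

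\subsection{Structure}
Section~\ref{sec:background} states more detailed forms of the two theorems and discusses earlier work. Section~\ref{sec:geodesics} uses the operators $D_m$ to describe eigenfunctions along geodesics. Real-analyticity is treated in Section~\ref{sec:analytic} and flatness in Section~\ref{sec:flat}. The paper \cite{GS} also contains an independent family of examples on $\mathbb S^7$, which we do not revisit.

\subsection{Attribution}
The plan of passing through geodesics is taken from \cite{GS}, as is the final passage to an analytic atlas in Section~\ref{sec:recover}. Kronecker's theorem and generic rational relations among frequencies also appear there, in the construction of the torus action. The eigenbasis on a flat manifold in Section~\ref{sec:holonomy} comes from \cite{SS}. The identity \eqref{eq:symbol} is the classical infinitesimal form of Egorov's theorem, and the use of iterated commutators in analyticity estimates goes back to Nelson \cite{Nelson}. Lemma~\ref{lem:test} is an estimate of Agmon--Combes--Thomas type in the frequency variable. Section~\ref{sec:forward} uses the harmonic lift of an eigenfunction, as in \cite{Lin}, and the shrinking polydiscs familiar from the Cauchy--Kovalevskaya theorem.

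\section{Background and technical statements}\label{sec:background}

Exponential decay of triple products with two fixed factors was proved on hyperbolic manifolds by Sarnak \cite{Sarnak} and on general real-analytic manifolds by Zelditch \cite{Zelditch}; see also Seeley \cite{Seeley}. Charron and Pagano \cite{CP} obtained bounds of the form $e^{-c\mu_\ell+C(\mu_j+\mu_k)}$ without microlocal analysis. Theorem~\ref{thm:A} asks for equal constants in front of $\mu_k$ and $\mu_\ell$, which the commutators provide automatically. We prove it in the following form, which is \cite[Theorem 2.1]{GS}.

\begin{theorem}\label{thm:analytic}
For any eigenbasis, the following conditions are equivalent.
\begin{enumerate}
\item $g$ is real-analytic.
\item For some $a,C>0$ and $b\geq0$, and all $j,k,\ell$,
\[
  |c_{jk\ell}|\leq C(1+\mu_j+\mu_k+\mu_\ell)^be^{-aR_{jk\ell}},
\]
where $R_{jk\ell}=\max\{0,\ \mu_j-\mu_k-\mu_\ell,\ \mu_k-\mu_\ell-\mu_j,\ \mu_\ell-\mu_j-\mu_k\}$.
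\item For some $a,C>0$ and $b\geq0$, all $j,k$ and all $R\geq0$,
\[
  \Bigl(\sum_{\ell:\ \mu_\ell>\mu_j+\mu_k+R}|c_{jk\ell}|^2\Bigr)^{1/2}\leq C(1+\mu_j+\mu_k)^be^{-aR}.
\]
\item Every $j$ admits $a_j,C_j>0$ and $b_j\geq0$ such that, for all $k,\ell$,
\[
  |c_{jk\ell}|\leq C_j(1+\mu_j+\mu_k)^{b_j}e^{-a_j|\mu_k-\mu_\ell|}.
\]
\end{enumerate}
If they hold, then \textup{(d)} holds with $b_j=0$ and with $a_j$ independent of $j$.
\end{theorem}

\noindent Theorem~\ref{thm:A} is contained in the equivalence of (a) and (d) and the last sentence, and these we prove directly. To deduce the supplementary conditions (b) and (c) from (a) we still rely, as \cite{GS} does, on Boutet de Monvel's theorem. That use is confined to Section~\ref{sec:other}, on which nothing else depends.

Schildkraut and Speciel \cite{SS} proved that a real eigenbasis with two-term products exists only on flat tori, and compared the number of terms with the holonomy on other flat manifolds. The general result is \cite[Theorem 2.2]{GS}, which contains Theorem~\ref{thm:B}.

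\begin{theorem}\label{thm:flat}
The following conditions are equivalent.
\begin{enumerate}
\item $g$ is flat.
\item For some eigenbasis and some $N$, we have $\#\{\ell:c_{jk\ell}\neq0\}\leq N$ for all $j,k$.
\item For some eigenbasis and some $N$, we have $\#\{\mu_\ell:c_{jk\ell}\neq0\}\leq N$ for all $j,k$.
\end{enumerate}
If they hold, the smallest $N$ in \textup{(b)} and the smallest $N$ in \textup{(c)} both equal the order of the holonomy group.
\end{theorem}

\section{Commutators and geodesics}\label{sec:geodesics}

For $f\in C^\infty(M)$ and $v\in T_xM$, put
\[
  X^mf(v)=\frac{d^m}{dt^m}\Big|_{t=0}f(\exp_xtv).
\]
This is a homogeneous polynomial of degree $m$ in $v$. An \emph{exponential sum} is a finite sum of terms $Ae^{i\omega t}$ with $A\in\C$ and $\omega\in\R$. We prove one proposition for each theorem.

\begin{proposition}\label{prop:decay}
Assume condition \textup{(d)} of Theorem~\ref{thm:analytic}. For each $j$ there is a constant $C$ such that $|X^m\phi_j(v)|\leq C^mm!$ for all $m\geq1$ and all unit vectors $v$.
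\end{proposition}

\begin{proposition}\label{prop:sparse}
Let $f\in C^\infty(M)$, and suppose that every product $f\phi_k$ lies in a sum of at most $N$ eigenspaces. Then, for every geodesic $\gamma$, the function $f\circ\gamma$ is an exponential sum with at most $N$ terms.
\end{proposition}

We first collect three standard facts.

\smallskip\noindent\emph{Polynomial bounds.} We have $\|\phi_k\|_\infty\leq C(1+\mu_k)^n$ by Sobolev embedding, and $\sum_k(1+\mu_k)^{-n-1}<\infty$ by Weyl's bound. Since $1+\mu_\ell\leq(1+\mu_k)(1+|\mu_k-\mu_\ell|)$, it follows for $a>0$ and $b\geq0$ that
\begin{equation}\label{eq:sum}
  \sum_\ell(1+\mu_\ell)^be^{-a|\mu_k-\mu_\ell|}\leq C_{a,b}(1+\mu_k)^{b+n+1}.
\end{equation}

\smallskip\noindent\emph{Jets.} Call $\Phi=(\phi_0,\dots,\phi_J)\colon M\to\C^{J+1}$ \emph{$r$-spanning} if it is an embedding and, at every point, the $r$-jets of its components span all $r$-jets. Given $r$, this holds for large $J$. Indeed, some finite family of smooth functions has both properties, the properties are open, and eigenfunction expansions of smooth functions converge in $C^\infty(M)$.

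\smallskip\noindent\emph{Commutators.} Define $D_m$ by \eqref{eq:D}. By induction on $m$,
\begin{equation}\label{eq:matrix}
  D_m\phi_k=(\Delta-\mu_k^2)^m(f\phi_k)=\sum_\ell(\mu_\ell^2-\mu_k^2)^m\langle f\phi_k,\phi_\ell\rangle\phi_\ell .
\end{equation}
Form symbols by replacing $\partial$ with a covector, and identify covectors with vectors. The symbol of a commutator is the Poisson bracket of the symbols, and the bracket with the symbol $-|v|^2$ of $\Delta$ is $-2$ times differentiation along the geodesic flow. Hence $D_m$ has order at most $m$, and its symbol of order $m$ is
\begin{equation}\label{eq:symbol}
  \sigma_m(D_m)=(-2)^mX^mf .
\end{equation}

\subsection{Exponential decay}
Assume (d). Call a differential operator $A$ \emph{banded} if, for some $a,b,C>0$,
\[
  |\langle A\phi_k,\phi_\ell\rangle|\leq C(1+\mu_k)^be^{-a|\mu_k-\mu_\ell|}\qquad\text{for all }k,\ell .
\]
The Laplacian is banded, and by (d) so is multiplication by any finite sum of eigenfunctions. Products of banded operators are banded, by \eqref{eq:sum} and the triangle inequality. If $u,u'$ are real finite sums of eigenfunctions, then $g(\nabla u,\nabla u')=-\frac12[[\Delta,u],u']$ is therefore banded too.

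Take the real span of the real and imaginary parts of the components of a $1$-spanning map. By compactness, it has a bounded subset $\mathcal U$ such that every unit vector $v\in T_xM$ equals $\nabla u(x)$ for some $u\in\mathcal U$ with $u(x)=0$. In this subsection, constants do not depend on $u\in\mathcal U$, nor on $k,m,p,\lambda,R$.

\begin{lemma}\label{lem:test}
For $u\in\mathcal U$, integers $p\geq2$ and $0\leq\lambda\leq p^2$, we have
\[
  |\langle e^{i\lambda u},\phi_k\rangle|\leq(Cp^2)^p\,(p^2+\mu_k)^{-p}.
\]
\end{lemma}

\begin{proof}
The function $w=e^{i\lambda u}$ satisfies $\Delta w=p^4qw$, where $q=p^{-4}(\lambda^2|\nabla u|^2+i\lambda\Delta u)$. These $q$ lie in a bounded subset of a finite-dimensional space of banded functions, so they are bounded and banded with uniform constants.

Let $\Pi_R$ project onto the span of the $\phi_k$ with $\mu_k\geq R$. Put $S=\sup_{R>0}R^p\|\Pi_Rw\|$, which is finite because $w$ is smooth. For $R\geq1$, split $w$ at the frequency $R'=(1-1/p)R$. By \eqref{eq:sum}, the entries $\langle q\phi_k,\phi_\ell\rangle$ with $\mu_k<R'$ and $\mu_\ell\geq R$ have absolute sum at most $CR^{b'}e^{-aR/(2p)}$ for a fixed $b'$. Hence
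\[
  R^2\|\Pi_Rw\|\leq p^4\|\Pi_R(qw)\|\leq C_0p^4\bigl(\|\Pi_{R'}w\|+R^{b'}e^{-aR/(2p)}\bigr),
\]
with $C_0\geq1$. Since $(R/R')^p\leq4$ and $R^{p+b'}e^{-aR/(2p)}\leq(C_1p^2)^p$, we get
\[
  R^p\|\Pi_Rw\|\leq C_0p^4R^{-2}\bigl(4S+(C_1p^2)^p\bigr).
\]
For $R\geq\sqrt{8C_0}\,p^2$ the right side is at most $S/2+(C_1p^2)^p$. For all smaller $R>0$ we trivially have $R^p\|\Pi_Rw\|\leq(Cp^2)^p$. Thus $S\leq(Cp^2)^p$. The lemma follows, because $\mu_k^p|\langle w,\phi_k\rangle|\leq S$ and $|\langle w,\phi_k\rangle|\leq\|w\|\leq C$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:decay}]
Let $f=\phi_j$, banded with exponents $a,b$, and let $m\geq1$. With $d=|\mu_k-\mu_\ell|$, the inequality $d\leq(3m/a)e^{ad/(3m)}$ gives
\[
  |\mu_\ell^2-\mu_k^2|^m\leq d^m(2\mu_k+d)^m\leq(Cm)^m(m+\mu_k)^me^{2ad/3}.
\]
Inserting this in \eqref{eq:matrix} and using \eqref{eq:sum}, we find for a fixed integer $B\geq b+2n+1$ that
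\[
  \|D_m\phi_k\|_\infty\leq(Cm)^m(m+\mu_k)^{m+B}.
\]
Now expand $e^{i\lambda u}$ in the eigenbasis and apply Lemma~\ref{lem:test} with $p=m+B+n+1$. As $p-m$ is fixed, we obtain for $u\in\mathcal U$ and $0\leq\lambda\leq m^2$ that
\[
  \|D_me^{i\lambda u}\|_\infty\leq(Cm)^m(Cp^2)^p\sum_k(1+\mu_k)^{-n-1}\leq(C'm^3)^m .
\]

Given a unit vector $v\in T_xM$, choose $u\in\mathcal U$ with $u(x)=0$ and $\nabla u(x)=v$, and let $W=(e^{imu}-1)^m$. By the binomial theorem, $|D_mW(x)|\leq2^m(C'm^3)^m$. On the other hand, $W$ has the same $m$-jet at $x$ as $(imu)^m$, so \eqref{eq:symbol} gives
\[
  |D_mW(x)|=m^m\,m!\,2^m\,|X^mf(v)|.
\]
Therefore $|X^mf(v)|\leq(C'm^2)^m/m!\leq(C'e^2)^mm!$.
\end{proof}

\subsection{Sparsity}
Fix $x\in M$. Let $\mathcal E_r$ be the space of linear functionals on $C^\infty(M)$ that depend only on the $r$-jet at $x$. Its dimension is $d_r=\binom{n+r}{n}$.

\begin{proof}[Proof of Proposition~\ref{prop:sparse}]
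For each $k$, some nonzero polynomial $\sum_{b=0}^N\beta_{kb}z^b$ in the operator $\Delta-\mu_k^2$ annihilates $f\phi_k$. By \eqref{eq:matrix},
\begin{equation}\label{eq:relation}
  \sum_{b=0}^N\beta_{kb}D_{a+b}\phi_k=0\qquad\text{for all }a\geq0 .
\end{equation}
We claim that the polynomial $\det(X^{a+b}f)_{a,b=0}^N$ vanishes on $T_xM$. Suppose not. Given $r$, choose a set $K$ of $d_{r+2N}$ indices such that the $(r+2N)$-jets at $x$ of the $\phi_k$, $k\in K$, form a basis. Consider the linear maps
\[
  \mathcal E_r^{N+1}\xrightarrow{\ T\ }\mathcal E_{r+2N}^{N+1}\xrightarrow{\ S\ }\C^K,\qquad
  T(A)_b=\sum_{a=0}^NA_a\circ D_{a+b},\qquad S(B)_k=\sum_{b=0}^N\beta_{kb}B_b(\phi_k).
\]
Then $ST=0$ by \eqref{eq:relation}. The map $S$ is onto, since the values $B_b(\phi_k)$ can be prescribed freely.

The map $T$ is injective. Indeed, let $A\neq0$, and let $s$ be the largest value of $a+\operatorname{ord}A_a$ over the nonzero $A_a$. Let $P_a$ be the leading symbol of $A_a$ if $a$ attains this value, and $0$ otherwise. The symbol of order $s+b$ of $T(A)_b$ is $\sum_aP_a(-2)^{a+b}X^{a+b}f$. These polynomials cannot vanish for every $b$, since the determinant is nonzero.

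Counting dimensions gives $(N+1)d_r\leq Nd_{r+2N}$. This is false for large $r$, because $d_{r+2N}/d_r\to1$. The claim follows, at every point $x$.

What remains is a classical argument with Wronskians; compare \cite{Bocher}. Let $y=f\circ\gamma$ and $W_r=\det(y^{(a+b)})_{0\leq a,b<r}$. We have shown that $W_{N+1}\equiv0$. Unless $y\equiv0$, there is $1\leq r\leq N$ with $W_r\not\equiv0$ and $W_{r+1}\equiv0$. On a component $I$ of $\{W_r\neq0\}$, there are then smooth functions $c_b$ with
\[
  y^{(a+r)}=\sum_{b<r}c_b\,y^{(a+b)}\qquad(0\leq a\leq r).
\]
Differentiating each equation and subtracting the next gives $\sum_bc_b'y^{(a+b)}=0$ for $a<r$, so the $c_b$ are constant. By Abel's formula $W_r'=c_{r-1}W_r$ on $I$, so $W_r$ cannot vanish at a finite endpoint of $I$. Hence $I=\R$. Thus $y$ is a bounded solution on $\R$ of a linear equation of order $r$ with constant coefficients, and so is an exponential sum with at most $r$ terms.
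\end{proof}

\section{The criterion for real-analyticity}\label{sec:analytic}

We prove Theorem~\ref{thm:analytic}. Sections~\ref{sec:forward} and~\ref{sec:recover} together give Theorem~\ref{thm:A}.

\subsection{From analyticity to decay}\label{sec:forward}
We use the classical interior estimate for analytic elliptic equations \cite{MN}. Let $\mathcal L$ be a second order elliptic operator with real-analytic coefficients near a compact set $K\subset\R^{n+1}$. There are $C,\rho_0>0$ such that, if $z\in K$, $0<\rho\leq\rho_0$ and $\mathcal Lh=0$ on $B_\rho(z)$, then
\begin{equation}\label{eq:interior}
  |\partial^\alpha h(z)|\leq C^{|\alpha|+1}|\alpha|!\,\rho^{-|\alpha|-(n+1)/2}\|h\|_{L^2(B_\rho(z))}\qquad\text{for all }\alpha .
\end{equation}
The dependence on $\rho$ follows by dilation, which preserves ellipticity and the analytic bounds on the coefficients.

\begin{proof}[Proof that \textup{(a)} implies \textup{(d)}, with $b_j=0$ and $a_j$ independent of $j$]
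Here $C$ depends only on $(M,g)$. In local coordinates, apply \eqref{eq:interior} to $h(x,y)=e^{\mu_ky}\phi_k(x)$, which is harmonic on $M\times\R$, at points $z=(x,0)$. The choice $\rho=\rho_0$ shows that the eigenfunctions extend holomorphically to a common complex neighborhood. After rescaling charts, we can thus cover $M$ by finitely many cubes $Q=[-1,1]^n$ such that each eigenfunction, and each coefficient of $\Delta=\sum_{|\beta|\leq2}\theta_\beta\partial^\beta$, is bounded and holomorphic on the polydisc of radius $3$.

Fix $k$ and $m\geq1$, and put $L=\mu_k+2m$. Choose $\rho=\rho_0m/L$, so that $e^{\mu_k\rho}\leq C^m$. Squaring \eqref{eq:interior} and integrating over $x\in Q$ gives
\begin{equation}\label{eq:bernstein}
  \|\partial^\alpha\phi_k\|_{L^2(Q)}\leq C^mL^{|\alpha|}\qquad(|\alpha|\leq m).
\end{equation}

For $A=\sum_{|\alpha|\leq m}a_\alpha\partial^\alpha$ and $1\leq r\leq2$, let $\|A\|_r=\sum_\alpha L^{|\alpha|}|a_\alpha|_r$, where $|\cdot|_r$ is the supremum on the polydisc of radius $r$. We have
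\[
  [\Delta,A]=\sum_{\alpha,\beta}\bigl(\theta_\beta[\partial^\beta,a_\alpha]\partial^\alpha-a_\alpha[\partial^\alpha,\theta_\beta]\partial^\beta\bigr).
\]
For $1+1/m\leq r\leq2$, the Leibniz rule and Cauchy's estimates give
\begin{align*}
  \|[\partial^\beta,a_\alpha]\|_{r-1/m}&\leq C(mL+m^2)|a_\alpha|_r,\\
  \|[\partial^\alpha,\theta_\beta]\|_r&\leq C\sum_{s\geq1}\binom{|\alpha|}{s}s!\,L^{|\alpha|-s}\leq2CmL^{|\alpha|-1},
\end{align*}
where we used $|\alpha|\leq m\leq L/2$. Hence $\|[\Delta,A]\|_{r-1/m}\leq CmL\|A\|_r$. Applying this $m$ times, starting from $f=\phi_j$ and $r=2$, yields $\|D_m\|_1\leq C_j(CmL)^m$.

Put $d=|\mu_k-\mu_\ell|$. By \eqref{eq:matrix} and \eqref{eq:bernstein},
\[
  d^m(\mu_k+\mu_\ell)^m|c_{jk\ell}|\leq\|D_m\phi_k\|\leq C_j(CmL)^m .
\]
Fix $0<\varepsilon\leq1/2$ with $2C\varepsilon\leq1/e$, and take $m=\lfloor\varepsilon d\rfloor$. If $m\geq1$, then $L\leq\mu_k+d\leq2(\mu_k+\mu_\ell)$, so $|c_{jk\ell}|\leq C_je^{-m}$. If $m=0$, use $|c_{jk\ell}|\leq\|\phi_j\|_\infty$. In both cases $|c_{jk\ell}|\leq C_j'e^{-\varepsilon d}$.
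\end{proof}

\subsection{The supplementary decay conditions}\label{sec:other}
Boutet de Monvel's theorem \cite{BdM}, proved in \cite{Lebeau} and \cite[Theorem 7.1]{Zelditch}, reads as follows. Let $g$ be real-analytic and let $M_\tau$ be its Grauert tube of small radius $\tau>0$. For every $s$, the operator $e^{-\tau\sqrt\Delta}$ followed by holomorphic continuation is an isomorphism from $H^s(M)$ onto the holomorphic functions on $M_\tau$ with boundary values in $H^{s+(n-1)/4}(\partial M_\tau)$.

\begin{proof}[Proof that \textup{(a)} implies \textup{(b)} and \textup{(c)}]
For $s=n$ the target is a Banach algebra, since $\partial M_\tau$ has dimension $2n-1$. So unit eigenfunctions $\phi,\psi$ with eigenvalues $\mu^2,\nu^2$ satisfy
\[
  \|e^{\tau\sqrt\Delta}(\phi\psi)\|\leq C(1+\mu)^n(1+\nu)^ne^{\tau(\mu+\nu)}.
\]
This gives (c). Applied to each pair among $\phi_j,\phi_k,\overline{\phi_\ell}$, it gives (b) when $R_{jk\ell}>0$. When $R_{jk\ell}=0$, use $|c_{jk\ell}|\leq\|\phi_j\|_\infty\leq C(1+\mu_j)^n$.
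\end{proof}

\begin{proof}[Proof that each of \textup{(b)} and \textup{(c)} implies \textup{(d)}]
Put $d=|\mu_k-\mu_\ell|$. Under (b), it suffices to note that $R_{jk\ell}\geq d-\mu_j$ and $\mu_\ell\leq\mu_k+d$, and to halve $a$. Assume (c). If $d\leq\mu_j$, use $|c_{jk\ell}|\leq\|\phi_j\|_\infty$. If $\mu_\ell>\mu_k+\mu_j$, let $R$ increase to $d-\mu_j$. If $\mu_k>\mu_\ell+\mu_j$, do the same for $\overline{c_{jk\ell}}=\langle\overline{\phi_j}\phi_\ell,\phi_k\rangle$, after expanding $\overline{\phi_j}$ in the finitely many basis elements of its eigenspace.
\end{proof}

\subsection{From decay to analyticity}\label{sec:recover}

\begin{proof}[Proof that \textup{(d)} implies \textup{(a)}]
Fix $x$ and $j$, and let $P_m=X^m\phi_j/m!$ on $T_xM$. By Proposition~\ref{prop:decay} and Taylor's theorem along geodesics, $\phi_j(\exp_xv)=\sum_mP_m(v)$ for $|v|<1/C$. By polarization, the bound $|P_m(v)|\leq(C|v|)^m$ extends to complex $v$ with $2eC$ in place of $C$. So $\phi_j\circ\exp_x$ is real-analytic near $0$.

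Let $\Phi$ be $2$-spanning. It is real-analytic in normal coordinates on a small ball about each point. There the coefficients of $\Delta$ solve
\[
  \sum_{|\beta|\leq2}\theta_\beta\,\partial^\beta\phi_j=\mu_j^2\phi_j\qquad(j\leq J).
\]
This linear system has real-analytic entries and full column rank. Hence the $\theta_\beta$, and with them $g$, are real-analytic. Finally, the maps $\Phi\circ\exp_x$ on these balls are real-analytic immersions parametrizing one embedded submanifold. By the inverse function theorem, the transition maps are real-analytic.
\end{proof}

\section{The criterion for flatness}\label{sec:flat}

We prove Theorem~\ref{thm:flat}. In the first two subsections we assume its condition (c). By Proposition~\ref{prop:sparse}, every $\phi_j$ is then an exponential sum with at most $N$ terms along every geodesic.

\subsection{Stationary amplitudes from sparsity}
Put $L=Nd_{N-1}$ and fix an $L$-spanning map $\Phi=(\phi_0,\dots,\phi_J)$. Fix $x\in M$ and $v,w\in T_xM$, and consider the geodesics
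\[
  \gamma_s(t)=\exp_x\bigl(t(v+sw)\bigr).
\]

\begin{lemma}\label{lem:dependence}
Every $s_0\in\R$ outside a finite set lies in an open interval $I$ on which
\begin{equation}\label{eq:expansion}
  \Phi(\gamma_s(t))=\sum_\nu A_\nu(s)e^{i\omega_\nu(s)t},
\end{equation}
a finite sum with real-analytic $A_\nu\colon I\to\C^{J+1}$ and $\omega_\nu\colon I\to\R$. Each coordinate of $\C^{J+1}$ involves at most $N$ of the indices $\nu$.
\end{lemma}

\begin{proof}
Treat each component $y_s=\phi_j\circ\gamma_s$ separately. Let $r\leq N$ be the largest number of terms that $y_s$ has for any $s$. The matrix $(y_s^{(a+b)}(0))_{a,b<r}$ is polynomial in $s$. It factors as $V\operatorname{diag}(A_\nu)V^{\mathsf T}$, with $V$ the Vandermonde matrix of the $i\omega_\nu$, so it is invertible exactly when $y_s$ has $r$ terms. This therefore holds outside a finite set of $s$. There the coefficients of $\prod_\nu(z-i\omega_\nu)$ solve a linear system with this matrix and polynomial right side, so they are real-analytic in $s$. The roots are simple, hence real-analytic. Inverting $V$ shows the same for the amplitudes.
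\end{proof}

Suppose for now that the lemma applies with $s_0=0$. The next statement is the heart of the proof.

\begin{proposition}\label{prop:amplitudes}
We have $\sum_\nu A_\nu'(0)e^{i\omega_\nu(0)t}=0$ for all $t\in\R$.
\end{proposition}

\begin{proof}
We first show that freezing the frequencies in \eqref{eq:expansion} does not take us out of $\Phi(M)$. Kronecker's theorem says that, for real $\omega_\nu$ and $\vartheta_\nu$, the point $(e^{i\vartheta_\nu})_\nu$ lies in the closure of $\{(e^{i\omega_\nu\tau})_\nu:\tau\in\R\}$ whenever every integer linear relation among the $\omega_\nu$ also holds among the $\vartheta_\nu$. (Apply \cite[Chapter XXIII]{HW} to a basis of the group generated by the $\omega_\nu$.) By analyticity, for all but countably many $s\in I$, each integer relation among the $\omega_\nu(s)$ holds throughout $I$, and in particular at $0$. For such $s$ and any $t$, the point $\sum_\nu A_\nu(s)e^{i\omega_\nu(0)t}$ is thus a limit of points $\Phi(\gamma_s(\tau))$. Since $\Phi(M)$ is closed, it contains this point for every $s\in I$. So there is a smooth map $c\colon I\times\R\to M$ with
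\[
  \Phi(c(s,t))=\sum_\nu A_\nu(s)e^{i\omega_\nu(0)t},\qquad c(s,0)=x .
\]
We must show that $\partial_sc(0,t)=0$.

Because $c(s,0)=x$ for all $s$, each functional $h\mapsto\partial_s^m\partial_t^k(h\circ c)(0,0)$ with $k<N$ belongs to $\mathcal E_{N-1}$, however large $m$ is. Letting $m=0,\dots,L$ gives $L+1$ vectors in the $L$-dimensional space $\mathcal E_{N-1}^N$, which must be linearly dependent. Hence there is a monic polynomial $Q$ of degree at most $L$ such that, for every $h\in C^\infty(M)$, the function
\[
  F_h(t)=Q(\partial_s)(h\circ c)(0,t)
\]
vanishes at $t=0$ together with its first $N-1$ derivatives. If $h$ is a component of $\Phi$, then $F_h$ is an exponential sum with at most $N$ terms, so $F_h\equiv0$ by Vandermonde's determinant. But $F_h(t)$ depends only on the $L$-jet of $h$ at $c(0,t)$, and $\Phi$ is $L$-spanning. Therefore $F_h\equiv0$ for every $h$.

Taking $h=1$ shows that $Q$ has degree $m\geq1$. Now fix $t$ and take $h=u^m$, where $u$ is any smooth function vanishing at $c(0,t)$. Then
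\[
  0=F_h(t)=m!\,\bigl(du(\partial_sc(0,t))\bigr)^m ,
\]
and so $\partial_sc(0,t)=0$.
\end{proof}

\subsection{Flatness from stationary amplitudes}

\begin{proof}[Proof that \textup{(c)} implies \textup{(a)}]
Write $\gamma=\gamma_0$, and let $Z=\partial_s\gamma_s|_{s=0}$ be the Jacobi field with $Z(0)=0$ and $Z'(0)=w$. Differentiate \eqref{eq:expansion} in $s$ and apply Proposition~\ref{prop:amplitudes}. This gives $Z(t)=tY(t)$, where $Y$ is a smooth vector field along $\gamma$ with $Y(0)=w$ and
\[
  d\Phi(Y(t))=\sum_\nu i\omega_\nu'(0)A_\nu(0)e^{i\omega_\nu(0)t}.
\]
By the pigeonhole principle there are $\tau_m\to\infty$ with $e^{i\omega_\nu(0)\tau_m}\to1$ for all $\nu$. Then $\gamma(\tau_m+t)\to\gamma(t)$ and $Y(\tau_m+t)\to Y(t)$, with all derivatives in $t$. The Jacobi fields
\[
  Z(\tau_m+t)/\tau_m=(1+t/\tau_m)\,Y(\tau_m+t)
\]
therefore converge to $Y$ in the same sense, so $Y$ is itself a Jacobi field. Since $Y$ and $tY$ both solve the Jacobi equation, we get $Y'=0$, and then $R(Y,\dot\gamma)\dot\gamma=0$, where $R$ is the curvature tensor. At $t=0$ this reads $R(w,v)v=0$.

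We assumed that Lemma~\ref{lem:dependence} applies with $s_0=0$. In general the argument applies to $v+s_0w$ for all but finitely many $s_0$, and $R(w,v)v=0$ follows by continuity. Thus all sectional curvatures vanish.
\end{proof}

\subsection{The optimal number of terms}\label{sec:holonomy}
Clearly (b) implies (c) with the same $N$. It remains to show that, on a flat manifold with holonomy group $H$, condition (b) holds with $N=|H|$ and condition (c) forces $N\geq|H|$.

\begin{proof}[End of the proof of Theorem~\ref{thm:flat}]
By Bieberbach's theorem \cite{Charlap}, $M$ is the quotient of a flat torus $\R^n/\Lambda$ by a free isometric action of the finite group $H$, whose elements have distinct linear parts. For $\xi\in\Lambda^*$ let $e_\xi(x)=e^{2\pi i\xi\cdot x}$. For $h\in H$, the function $e_\xi\circ h$ is a unimodular multiple of $e_{h^*\xi}$, where $h^*$ is the transpose of the linear part. The eigenfunctions $u_\xi=\sum_{h\in H}e_\xi\circ h$ span a dense subspace of $L^2(M)$. They are proportional for $\xi$ in the same orbit, and orthogonal for $\xi$ in different orbits. Choosing one for each orbit, discarding zeros and normalizing gives an eigenbasis. Since
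\[
  u_\xi u_\eta=\sum_{h\in H}\ \sum_{h'\in H}\bigl(e_\xi\cdot(e_\eta\circ h)\bigr)\circ h',
\]
and each inner sum is a multiple of $u_{\xi+h^*\eta}$, condition (b) holds with $N=|H|$.

Now let $(\phi_j)$ be any eigenbasis satisfying (c). Choose $\xi\in\Lambda^*$ with an orbit of size $|H|$, which only requires avoiding finitely many proper subspaces. Then $u_\xi\neq0$, so $\langle\phi_j,u_\xi\rangle\neq0$ for some $j$. The lift of $\phi_j$ is an $H$-invariant trigonometric polynomial, and its Fourier coefficients are thus nonzero on the whole orbit of $\xi$. Along a line in generic direction it is an exponential sum with at least $|H|$ distinct frequencies. Proposition~\ref{prop:sparse} gives $N\geq|H|$.
\end{proof}

\end{document}
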